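# Tensor matter and Seiberg-like duality in Grassmannian GLSMs

Claude

*Autonomous unpublished manuscript*

In this paper we determine which representations of $U(k)$ survive the duality $G(k,n)=G(n-k,n)$ of two-dimensional gauged linear sigma models, for all $2\le k\le n-2$. Jia, Sharpe and Wu conjectured that nothing beyond fundamentals, antifundamentals and adjoints does so. We prove this, up to powers of the determinant, for every anomaly-free (0,2) model whose gauge bundle is defined by a representation. For $k\geq 3$ the obstruction persists after any other bundle is added, whereas on $G(2,4)$ it can be removed in that way. For (2,2) models we prove a stronger restriction when $n-k\ge 3$, and we show that the conjecture fails when $n-k=2$, where symmetric tensors of every degree can be dualized. The simplest of the new dual pairs is Calabi-Yau, and we match its twisted chiral rings exactly.

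## 1 Introduction

A $U(k)$ gauge theory with $n$ fundamentals and a $U(n-k)$ gauge theory with $n$ fundamentals describe the same Grassmannian. Jia, Sharpe and Wu [1] used this fact to explain the (2,2) duality of Benini and Cremonesi [2] and the (0,2) triality of Gadde, Gukov and Putrov [3]. In their approach, two gauged linear sigma models (GLSMs) are dual when they have weakly coupled phases with the same target space and bundle.

They also asked how far the method extends. A bundle defined by a representation of $U(k)$ can always be resolved by bundles defined by representations of $U(n-k)$, but the natural resolutions are too long for a closed string GLSM. This led them to conjecture [1, section 10.2] that representations other than fundamentals, antifundamentals and adjoints have no duals, with either (0,2) or (2,2) supersymmetry. The length of one resolution does not decide the matter, since a bundle has infinitely many presentations.

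To our knowledge the conjecture has remained open. Later work found dualities with adjoint matter and a superpotential [4, 5], dualized deformations of tangent bundles [6], and proved Seiberg-like dualities in Gromov-Witten theory [7, 8]. Tensor matter appears in GLSMs for isotropic Grassmannians [9], and in three-dimensional dualities with a superpotential for the tensor [10]. On projective spaces, the existence of short presentations is governed by the theory of Horrocks [11, 12], whose ideas we use repeatedly. The relation between bundles on Grassmannians and equivariant modules on spaces of matrices is developed in [13, 14].

The purpose of this paper is to settle the conjecture for duals based on $G(k,n)=G(n-k,n)$. We define such duals in section 2, treat (0,2) theories in section 3, and treat (2,2) theories in section 4. One longer construction is given in an appendix.

Call a representation of $U(k)$ *elementary* if each irreducible constituent is a power of the determinant times the trivial, fundamental, antifundamental or traceless adjoint representation. For $2\le k\le n-2$ our results are as follows.

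- An anomaly-free (0,2) model whose gauge bundle is defined by a representation has a dual if and only if the representation is elementary (sections 3.1–3.3).
- For $k\ge3$, no other representation can occur even as a direct summand of a dualizable gauge bundle. On $G(2,4)$ the symmetric cube can (section 3.4).
- In (2,2) models with $n-k\ge3$, a dual exists exactly when all constituents are trivial or antifundamental, up to determinants. For $n-k=2$, the constituents that can occur are exactly the symmetric powers of the antifundamental, up to determinants (sections 4.1–4.3).
- In particular, $U(k)$ with $k+2$ fundamentals, a conjugate symmetric tensor and a field in $\det^{-1}$ has a $U(2)$ dual for every $k\geq 2$ (sections 4.3, 4.4).

These are proved as statements about geometry. As in [1], passing from equal geometries to equal infrared physics is a physical inference. The obstructions do not exclude dualities of a different origin.

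## 2 General features of the dual description

### 2.1 Bundles and dual models

Let $V=\mathbb C^n$ and $X=G(k,n)$, with universal sequence
$$0\to S\to V\xrightarrow{\ \psi\ }Q\to0 .$$
We write $\mathcal O(\rho)$ for the bundle defined by a representation $\rho$ of $U(k)$. For a highest weight $\lambda$ this is the Schur functor $\mathcal O(\lambda)=\Sigma^\lambda S^*$, so $S$ is the antifundamental. Twists are by $\mathcal O(1)=\det S^*\cong\det Q$.

We call the bundles $\mathcal O(\rho)$ *$S$-bundles*. In the $U(n-k)$ theory the fundamental fields are the entries of $\psi$. Representations then define direct sums of Schur functors of $Q$, which we call *$Q$-bundles*. Every map of $Q$-bundles is polynomial in $\psi$, because $\psi$ drops rank in codimension $k+1\ge2$.

A *(0,2) dual* of a bundle $\mathcal E$ is a monad of $Q$-bundles
$$0\to A\to B\to C\to0 \tag{1}$$
with cohomology $\mathcal E$. The first map is injective and the second is surjective on every fiber. The Fermi superfields take values in $B$, and the additional chiral superfields in $A\oplus C^*$. We put no restriction on the representations, on the degrees of the maps, or on the flavor symmetry they preserve.

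A *(2,2) dual* of the total space $\operatorname{Tot}\mathcal E$ is a $Q$-bundle $B$ together with a superpotential on $\operatorname{Tot}B$ whose critical scheme is isomorphic over $X$ to $\operatorname{Tot}\mathcal E$.

Both definitions refer to the branch on which $\psi$ has maximal rank. At positive Fayet-Iliopoulos parameter, the D-terms force this branch if the additional chiral superfields have only nonpositive weights. Otherwise there may be further branches, as noted in [1, section 3.2], and we do not analyze them.

We assume $2\le k\le n-2$. For $k=1$ every representation is elementary. For $k=n-1$ the surjection $\operatorname{Sym}^pV\to\operatorname{Sym}^{p-1}V\otimes Q$ has kernel $\operatorname{Sym}^pS$, so all symmetric powers have abelian duals.

### 2.2 Anomaly cancellation

In this range $H^4(X,\mathbb Q)$ has dimension two. In either description, the two gauge anomaly conditions are the components of
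$$\operatorname{ch}_2(\mathcal E)=\operatorname{ch}_2(TX)=(n-2k)\operatorname{ch}_2(S)+c_1(S)^2 \tag{2}$$
(see [1, section 3.1]). A (0,2) dual of an anomaly-free model is therefore anomaly-free.

For $k=2$, let $I(\rho)$ be the index of $\rho$, to which each summand $\operatorname{Sym}^pS(m)$ contributes $p(p+1)(p+2)/6$. If $\mathcal E=\mathcal O(\rho)$, then (2) requires $I(\rho)=n-4$.

### 2.3 Consequences of Bott's theorem

We use Bott's theorem in the following form [13, chapter 4]. Put $\delta=(n-1,\dots,1,0)$. If $(\lambda,\beta)+\delta$ has a repeated entry, then $\mathcal O(\lambda)\otimes\Sigma^\beta Q^*$ has no cohomology. Otherwise let $\nu+\delta$ be its decreasing rearrangement and $\ell$ the number of inversions. The only cohomology is then $H^\ell=\Sigma^\nu V^*$. The same rule computes direct images along Grassmann bundles.

We will need four consequences.

**(i)** *A $Q$-bundle has $H^i=0$ for $0<i<k$.* For $\lambda=0$ the first $k$ entries are consecutive, so $\ell$ is a multiple of $k$.

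Restriction to $G(k,n')\subset G(k,n)$ preserves $S$ and takes $Q$ to $Q\oplus\mathcal O^{n-n'}$. It therefore takes $Q$-bundles to $Q$-bundles, and (i) applies there as well.

**(ii)** Let $f:Fl(k,k+1;n)\to G(k+1,n)$ be the projection, whose fibers are $G(k,k+1)=\mathbb P^k$. Suppressing pullbacks from $X$,
$$R^hf_*\mathcal O(\lambda)=\mathcal O(\lambda_1,\dots,\lambda_{k-h},-h,\lambda_{k-h+1}+1,\dots,\lambda_k+1) \tag{3}$$
if this sequence is nonincreasing, and the direct image is zero otherwise.

**(iii)** *On $G(l,n)$ with $l<n$, a nonzero map $\mathcal O(\nu')\to\mathcal O(\nu)$ requires $\nu'_i\le\nu_i$ for all $i$.* Indeed, $\mathcal O(\gamma)$ has sections only if $\gamma_l\ge0$. So $\nu$ must occur in $\nu'\otimes\gamma$ for such a $\gamma$. Then $\nu-\nu'$ is a weight of $\gamma$ and has nonnegative entries.

**(iv)** *Every map from $\operatorname{Sym}^pS$ to a $Q$-bundle extends to $\operatorname{Sym}^pV$.* Since $k\ge2$, the space $\operatorname{Hom}(\operatorname{Sym}^pS,\Sigma^\alpha Q)$ is nonzero exactly when $H^0(\Sigma^\alpha Q)$ is, and it is then irreducible under $GL(V)$. Restriction from $\operatorname{Sym}^pV^*\otimes H^0(\Sigma^\alpha Q)$ is equivariant and nonzero, hence onto.

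## 3 Duality in (0,2) theories

In this section we establish the following.

**Theorem 1.** *Let $2\le k\le n-2$, and let $\rho$ be a representation of $U(k)$.*

*(a) If $\rho$ is elementary, then $\mathcal O(\rho)$ has a (0,2) dual.*

*(b) If $k\ge3$ and $\mathcal O(\rho)$ is a direct summand of a bundle with a (0,2) dual, then $\rho$ is elementary.*

*(c) If $k=2$, $I(\rho)\le n-3$, and $\mathcal O(\rho)$ has a (0,2) dual, then $\rho$ is elementary.*

By section 2.2, the hypothesis on the index holds in every anomaly-free model with gauge bundle $\mathcal O(\rho)$.

### 3.1 Elementary representations

This direction is essentially contained in [1]. Monads can be added, dualized and twisted by $\mathcal O(m)$, and $S$ is the kernel of $\psi$. For the traceless adjoint take
$$0\to\operatorname{Hom}(Q,V)\to\operatorname{End}V\oplus\operatorname{End}Q\to\operatorname{Hom}(V,Q)\oplus\mathcal O\to0,$$
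with maps $u\mapsto(u\psi,\psi u)$ and $(a,b)\mapsto(\psi a-b\psi,\ \operatorname{tr}a-\operatorname{tr}b)$. Restricting $a$ to $S$ identifies the cohomology with the traceless endomorphisms of $S$. This proves (a).

### 3.2 Obstructions for $k\ge3$

Suppose that $\mathcal O(\lambda)$ is a summand of the cohomology $\mathcal E$ of (1). Write $K=\ker(B\to C)$, so that
$$0\to K\to B\to C\to0,\qquad 0\to A\to K\to\mathcal E\to0. \tag{4}$$

First restrict to $G(k,k+1)$. By (i) and (4), every twist of $\mathcal E$ has $H^h=0$ for $2\le h\le k-2$. By (3), some twist of $\mathcal O(\lambda)$ has $H^h\ne0$ whenever $\lambda_{k-h}>\lambda_{k-h+1}$. Hence
$$\lambda_2=\dots=\lambda_{k-1}.$$

Next suppose that $\lambda_{k-1}-\lambda_k\ge2$. Restrict to $G(k,k+2)$, so that now $\dim V=k+2$, and twist so that $\lambda_k=-3$. The sequence $(\lambda,0,0)+\delta$ ends in $(-1,1,0)$, and all earlier entries exceed $1$. The sequence $(\lambda,0,-1)+\delta$ ends in $(-1,1,-1)$. Thus
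$$H^2(\mathcal O(\lambda))\ne0,\qquad H^2(\mathcal O(\lambda)\otimes Q)=0.$$
Since $k\ge3$, we have $H^2(K)=0$, so $H^2(\mathcal E)$ injects into $H^3(A)$. By naturality, $H^2(\mathcal O(\lambda))$ lands in the kernel of
$$\psi:\ H^3(A)\to H^3(A\otimes V^*\otimes Q). \tag{5}$$

We claim that (5) is injective. Consider the Koszul complex $\mathcal K^i=A\otimes\wedge^i(V^*\otimes Q)$ of the section $\psi$. It is exact, since $\psi$ vanishes nowhere. Let $Z^i=\ker(\mathcal K^i\to\mathcal K^{i+1})$, so that $Z^1=A$. The $\mathcal K^i$ have no $H^1$ or $H^2$, so the kernel of (5) is
$$H^2(Z^2)=H^1(Z^3)=\operatorname{coker}\big(H^0(\mathcal K^3)\to H^0(Z^4)\big).$$
This is the fourth cohomology of the complex $H^0(\mathcal K^\bullet)$. That complex is obtained from the Koszul complex of the $2k+4$ independent variables $\psi$ by tensoring with a representation and taking gauge invariants. It is therefore exact below degree $2k+4$, and the claim follows.

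This contradiction shows that $\lambda_{k-1}-\lambda_k\le1$. The dual monad gives $\lambda_1-\lambda_2\le1$. The four remaining weights, up to twist, are the elementary ones, which proves (b).

For example, the bundle $\wedge^2S\oplus S^{\oplus(n-3k+2)}\oplus\det S$ satisfies (2) whenever $n\ge3k-2$. For $k\ge4$ it has no dual.

Because (b) concerns summands, it also covers two apparently more general constructions. Dualizing some summands of the gauge bundle, as in [1, section 7], does not affect whether $\rho$ is elementary. One could also allow arbitrary couplings with $E\cdot J=0$, with Fermi superfields in a $Q$-bundle $B$ and additional chiral superfields in a $Q$-bundle $A$. If the latter are massive and vanish in the vacuum, linearizing $(E,J)$ gives a monad $A\to B\oplus B^*\to A^*$ with cohomology $\mathcal E\oplus\mathcal E^*$, and (b) applies again.

### 3.3 Obstructions for $k=2$

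For $k=2$, $Q$-bundles can have $H^2$, and a different argument is needed. We begin with a splitting property, in the spirit of results of Tango [15] and Faltings [16].

*On $G(3,n)$, every subbundle $N$ of an $S$-bundle $M$ of rank at most $n-3$ is a direct summand.*

To see this, write $M=M'\oplus M''$ with $M'$ irreducible. Pull back to the space of $3\times n$ matrices of rank three, where $M$ becomes trivial. We claim that either $M'\to M/N$ is injective on every fiber, or $N\to M'$ is surjective on every fiber.

If not, some vector $e\ne0$ of the representation $M'$ lies in a fiber of $N$. Also some linear form $e'\ne0$ on $M'$, extended by zero on $M''$, annihilates a fiber of $N$. By irreducibility we may move $e$ by $GL(3)$ so that $e'(e)\ne0$. The loci $\{e\in N\}$ and $\{e'|_N=0\}$ are then disjoint. They are nonempty and scale invariant, of codimension at most $\operatorname{rk}M/N$ and $\operatorname{rk}N$ respectively. Their closures contain the origin, and so meet in codimension at most $n-3$. This is impossible, because matrices of lower rank have codimension $n-2$.

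In the first case of the claim, $N$ is a subbundle of $M/M'$, and induction on the rank gives a retraction onto $N$. The second case is dual to the first.

Now let $\mathcal E=\mathcal O(\rho)$ be the cohomology of (1), with $I(\rho)\le n-3$. On $G(3,n)$ define
$$M_t=R^1f_*\mathcal E(t),\qquad N_t=R^1f_*K(t)=\operatorname{coker}\big(f_*B(t)\to f_*C(t)\big).$$
On the fibers of $f$, the number $h^0(K(t))=h^0(A(t))+h^0(\mathcal E(t))$ is constant, and $H^1(K(t))$ injects into $H^1(\mathcal E(t))$. So $N_t$ is a subbundle of $M_t$, compatibly with base change.

By (3), $M_t$ is a sum of bundles
$$M^{a,b}=\mathcal O(a-1,-1,-b-1),\qquad a,b\ge0.$$
A summand $\operatorname{Sym}^pS(m)$ of $\mathcal E$ contributes each $M^{a,b}$ with $a+b=p-1$ once, at distinct values of $t$. For these,
$$\operatorname{rk}M^{a,b}=\tfrac12(a+1)(b+1)(p+1)\le\tfrac18(p+1)^3\le\tfrac16p(p+1)(p+2).$$
Hence $\operatorname{rk}M_t\le I(\rho)$, and $N_t$ is a direct summand of $M_t$. Irreducible homogeneous bundles are indecomposable, so by the Krull-Schmidt theorem both $N_t$ and $M_t/N_t$ are sums of bundles $M^{a,b}$.

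We next show that *only $b=0$ occurs in $N_t$*. For this we may restrict to $V=\mathbb C^4$, so that $N_t$ lives on $G(3,4)=\mathbb P^3$. Let $R$ be the polynomial ring in the eight entries of $\psi$. Let $\Gamma$ denote sections over the open set where $\psi$ has rank two, so that $\Gamma$ takes $Q$-bundles to free $R$-modules.

Every irreducible summand of $\mathcal E$ is a twist of some $\operatorname{Sym}^pS^*$. The resolution
$$0\to\operatorname{Sym}^{p-2}V^*\otimes\det Q^*\to\operatorname{Sym}^{p-1}V^*\otimes Q^*\to\operatorname{Sym}^pV^*\to\operatorname{Sym}^pS^*\to0$$
remains exact under $\Gamma$, by (i) and (iv). So $\Gamma(\mathcal E)$ has projective dimension at most two, and by (4) so does $\Gamma(K)$. The module
$$\mathsf N=\operatorname{coker}(\Gamma B\to\Gamma C)$$
therefore has projective dimension at most four. Its associated sheaf on $\mathbb P^7$ then satisfies
$$H^1(\mathbb P^7,\widetilde{\mathsf N}(d))=0\quad\text{for all }d. \tag{6}$$

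Decomposing under the gauge group by the Peter-Weyl theorem gives
$$\mathsf N=\bigoplus_{s\in\mathbb Z,\ j\ge0}H^1\big(X,K(s)\otimes\operatorname{Sym}^jQ\big)\otimes\big(\operatorname{Sym}^j\mathbb C^2\otimes{\det}^s\big)^*,$$
with the $(s,j)$ term in degree $2s+j$. Only finitely many $s$ occur, by Bott's theorem for $\mathcal E$. For $j\gg0$ the cohomology group equals $H^0(\mathbb P^3,N_s(j))$, since $\operatorname{Sym}^jQ$ is the direct image of $f^*\mathcal O(j)$ on $X$.

Multiplication by an entry of $\psi$ sends $(s,j)$ to $(s+1,j-1)$ and, by the product of polynomials, to $(s,j+1)$. So $s$ defines a decreasing filtration of $\widetilde{\mathsf N}(2t)$. Its quotients are the sheaves
$$N_s(2t-2s)\boxtimes\mathcal O(2t-2s)\quad\text{on }\ \mathbb P^3\times\mathbb P^1\subset\mathbb P^7 .$$
Take invariants under the gauge group $SL(2)$, which acts only on $\mathbb P^1$. The only contributions come from $H^0(\mathcal O)$ at $s=t$ and from $H^1(\mathcal O(-2))$ at $s=t+1$. We obtain an exact sequence
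$$H^1(\widetilde{\mathsf N}(2t))^{SL(2)}\to H^1(\mathbb P^3,N_t)\to H^1(\mathbb P^3,N_{t+1}(-2)).$$
By Bott's theorem, $H^1(\mathbb P^3,M^{a,b}(j))\ne0$ exactly when $0\le j<b$. The last group thus vanishes, and the first vanishes by (6). So $H^1(N_t)=0$, and only $b=0$ occurs in $N_t$.

Finally, apply this result to the dual monad, with corresponding bundles $N'_t\subset M'_t$. The relative canonical bundle of $f$ is $\mathcal O(-3)\otimes f^*\mathcal O(2)$, so Serre duality gives $M_t^*=M'_{-t-3}(2)$. The subbundle $N_t$ is the kernel of $M_t\to R^2f_*A(t)$, and the transpose of this map has image $N'_{-t-3}(2)$. Hence
$$(M_t/N_t)^*=N'_{-t-3}(2).$$
Since $(M^{a,b})^*=M^{b,a}(2)$, only $a=0$ occurs in $M_t/N_t$.

A constituent with $p\ge3$ would contribute some $M^{a,b}$ with $a,b\ge1$, which can lie in neither $N_t$ nor $M_t/N_t$. So $p\le2$ for all constituents, which for $U(2)$ means that $\rho$ is elementary. This proves (c).

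### 3.4 An exceptional example on $G(2,4)$

The difference between (b) and (c) is real.

**Theorem 2.** *On $G(2,4)$, the bundle $\operatorname{Sym}^3S(1)\oplus S^{\oplus22}$ is the cohomology of a monad of $Q$-bundles.*

The monad is constructed in appendix A. To complete it to an anomaly-free model, note that
$$\operatorname{ch}_2(\operatorname{Sym}^3S(1))=10\operatorname{ch}_2(S)-2c_1(S)^2,\qquad \operatorname{ch}_2(Q^*)=-\operatorname{ch}_2(S).$$
Therefore
$$\operatorname{Sym}^3S(1)\oplus S^{\oplus22}\oplus(Q^*)^{\oplus32}\oplus(\det S)^{\oplus6}$$
satisfies (2). It is the cohomology of a monad in both descriptions, since $Q^*=\ker(V^*\to S^*)$. So a theory with Fermi superfields of spin $3/2$ can have a dual.

## 4 Duality in (2,2) theories

For total spaces the answer depends on $n-k$.

**Theorem 3.** *Let $2\le k\le n-2$.*

*(a) If $n-k\ge3$, then $\operatorname{Tot}\mathcal O(\rho)$ has a (2,2) dual if and only if $\mathcal O(\rho)$ is a sum of bundles $\mathcal O(m)$ and $S(m)$.*

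*(b) If $n-k=2$ and $\operatorname{Tot}\mathcal O(\rho)$ has a (2,2) dual, then $\mathcal O(\rho)$ is a sum of bundles $\operatorname{Sym}^pS(m)$. All of these occur: for every $p\ge0$ and every $m$, the total space of*
$$\operatorname{Sym}^pS(m)\ \oplus\ \big(\operatorname{Sym}^{p-2}V^*\otimes\mathcal O(-m-1)\big) \tag{7}$$
*has a (2,2) dual.*

Negative symmetric powers are understood to be zero.

### 4.1 The mass matrix

Suppose that $\operatorname{Tot}\mathcal E$ has a dual. Its zero section is a section of $B$, which is polynomial in $\psi$ and can be shifted to zero. The superpotential is then constant along $X$ and has no term linear in the fiber coordinates.

Its quadratic term is a symmetric map $\mu:B\to B^*$. The tangent space of the critical scheme along $X$ is $TX\oplus\ker\mu$. So $\mu$ has constant rank and kernel $\mathcal E$, and there is an exact sequence
$$0\to\mathcal E\to B\xrightarrow{\ \mu\ }B^*\to\mathcal E^*\to0. \tag{8}$$

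Conversely, let $\partial:B_0\to B_1$ be a map of $Q$-bundles of constant rank, and put
$$W=\langle y,\partial x\rangle,\qquad x\in B_0,\quad y\in B_1^*. \tag{9}$$
In suitable local frames $W=\sum_{i\le\operatorname{rk}\partial}x_iy_i$. The critical scheme is therefore
$$\operatorname{Tot}\big(\ker\partial\oplus(\operatorname{coker}\partial)^*\big).$$
The duals in [1] use surjective maps. The new possibility is that the cokernel is nonzero but is itself an $S$-bundle.

### 4.2 Obstructions

Let $\mathcal E$ be an $S$-bundle. Any twist of (8) has the form
$$0\to\mathcal E\to B\to C\to\mathcal E'\to0,$$
where $B,C$ are $Q$-bundles and $\mathcal E,\mathcal E'$ are $S$-bundles. Let $\mathcal I$ be the image of $B\to C$, and let $\mathcal O(\lambda)$ be a summand of $\mathcal E$.

Suppose that $\lambda_{k-h}>\lambda_{k-h+1}$ for some $2\le h\le k-1$, and twist so that $\lambda_{k-h}=-h$. By (i), both connecting maps
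$$R^{h-2}f_*\mathcal E'\to R^{h-1}f_*\mathcal I\to R^hf_*\mathcal E$$
are surjective. By (3), the target has a summand $\mathcal O(\nu)$ with $\nu_{k-h+1}=-h$. Every irreducible summand $\mathcal O(\nu')$ of the source has
$$\nu'_{k-h+3}=2-h>\nu_{k-h+3}.$$
Since $k+1<n$, this contradicts (iii). Hence $\lambda_1=\dots=\lambda_{k-1}$, that is, $\mathcal O(\lambda)=\operatorname{Sym}^pS(m)$. For $k=2$ this conclusion is automatic.

Now assume $n-k\ge3$ and $p\ge2$, and twist so that $m=-1$. Let $g:Fl(k,k+2;n)\to G(k+2,n)$ be the projection. Bott's theorem gives
$$R^2g_*\big(\operatorname{Sym}^pS(-1)\big)=\mathcal O(-1,\dots,-1,1-p). \tag{10}$$
Since $R^1g_*C=0$, there is an exact sequence
$$g_*\mathcal E'\to R^2g_*\mathcal E\to R^2g_*B.$$
By (iv), the map $\operatorname{Sym}^pS(-1)\to B$ factors through $\operatorname{Sym}^pV(-1)$, which has no cohomology on the fibers of $g$. So the summand (10) maps to zero in $R^2g_*B$, and is therefore a quotient of $g_*\mathcal E'$.

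But every irreducible summand of $g_*\mathcal E'$ has a highest weight ending in $0$, whereas (10) ends in $1-p<0$. Since $k+2<n$, this again contradicts (iii). The necessary conditions in Theorem 3 follow.

### 4.3 Duals with symmetric tensors

The bundle $\mathcal O(m)$ is a $Q$-bundle, and $S(m)$ is the kernel of the surjection $V(m)\to Q(m)$. With (9), this completes the proof of (a).

For $n=k+2$, differentiation along $Q$ gives the exact sequence
$$0\to\operatorname{Sym}^pS\to\operatorname{Sym}^pV\xrightarrow{\ \partial\ }\operatorname{Sym}^{p-1}V\otimes Q\to\operatorname{Sym}^{p-2}V\otimes\det Q\to0.$$
Its last term is an $S$-bundle, because $\det Q\cong\det S^*$. Twisting by $\mathcal O(m)$ and applying (9) yields (7), and completes the proof of (b).

For $m=0$, all additional fields in both theories have nonpositive weights, so the D-terms allow no other branch. For $p=2$ the space is moreover Calabi-Yau, since $c_1(\operatorname{Sym}^2S\oplus\det S)=(k+2)\,c_1(S)$. The Fayet-Iliopoulos parameter then does not run, and both theories can be kept weakly coupled. We thus predict a duality between:

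- the $U(k)$ theory with $k+2$ fundamentals, one field in $\operatorname{Sym}^2\overline{\mathbf k}$, one field in $\det^{-1}$, and no superpotential;
- the $U(2)$ theory with $k+2$ fundamentals $\psi_i$, $k+2$ antifundamentals $y_j$, singlets $x^{ij}=x^{ji}$, and $W=x^{ij}\,y_j\psi_i$.

### 4.4 A check of twisted chiral rings

Let us test this prediction at the quantum level. Turn on twisted masses $m_i$ for the common $U(n)$ flavor symmetry. Let $\sigma_a$ and $-\tau_\alpha$ be the Coulomb branch coordinates of the two theories.

In the first theory the fields have masses $\sigma_a-m_i$, $-\sigma_a-\sigma_b$ and
$$c=\sum_im_i-\sum_a\sigma_a,$$
the last because that field takes values in $\det Q^*=\det S\otimes\det V^*$. In the second theory the charged fields have masses $m_i\mp\tau_\alpha$. Define
$$P(z)=\prod_i(z-m_i),\qquad F(z)=\prod_a(z-\sigma_a),\qquad H(z)=(z-\tau_1)(z-\tau_2).$$
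Write $\bar F(z)=(-1)^{\deg F}F(-z)$, and similarly for other monic polynomials.

With exponentiated Fayet-Iliopoulos parameters $q$ and $\tilde q$, the one-loop vacuum equations are
$$P(\sigma_a)=2qc\,\sigma_a\bar F(\sigma_a),\qquad P(\tau_\alpha)=u\,\bar P(\tau_\alpha),\qquad u=(-1)^{n+1}\tilde q.$$
In the usual gauge-invariant form [17, 4], the two twisted chiral rings are defined by
$$F\ \text{ divides }\ P-2qcz\bar F,\qquad\text{respectively}\qquad H\ \text{ divides }\ P-u\bar P. \tag{11}$$

We claim that for $u\ne\pm1$ these rings are isomorphic, with
$$q=\frac{u}{(1-u)^2}. \tag{12}$$
Put $s=(1+u)/(1-u)$. For any monic $F$ of degree $k$ and any $w$, define
$$G=z^2-(1+2q)cz+w,\qquad P_1=FG+2qcz\bar F.$$
Then $\bar P_1=\bar F\bar G-2qczF$. Equation (12) gives $1+2q-2uq=s$ and $u(1+2q)-2q=-us$, and so
$$P_1-u\bar P_1=(z^2-scz+w)(F-u\bar F). \tag{13}$$

Suppose that the first relation in (11) holds. The coefficient of $z^{n-1}$ shows that the quotient has the form $G$, so $P=P_1$. By (13), the second relation holds with $H=z^2-scz+w$.

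Conversely, suppose that $H$ divides $P-u\bar P$. The operation $F\mapsto F-u\bar F$ multiplies successive coefficients by $1-u$ and $1+u$, so it is invertible. There is thus a unique monic $F$ with $P-u\bar P=H(F-u\bar F)$. The coefficient of $z^{n-1}$ gives $\tau_1+\tau_2=sc$. Taking $w=\tau_1\tau_2$ in (13), we find $P-u\bar P=P_1-u\bar P_1$, and hence $P=P_1$. The two constructions are polynomial in the coefficients and mutually inverse, which proves the claim.

There are two further consistency checks. First, $s=d\log q/d\log u$. The relation $\tau_1+\tau_2=sc$ is therefore the chain rule for the operators conjugate to the two Fayet-Iliopoulos parameters, up to a multiple of the identity. Second, (12) is invariant under $u\to1/u$, as required by the symmetry of the $U(2)$ theory that exchanges $\psi$ and $y$.

## 5 Conclusions

We have settled the conjecture of [1] for duals based on $G(k,n)=G(n-k,n)$, with $2\le k\le n-2$. It holds for all anomaly-free (0,2) models defined by a representation, and for (2,2) models with $n-k\ge3$. It fails for (2,2) models with $n-k=2$, where we found an infinite family of dual pairs with symmetric tensor matter.

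Several questions remain. We do not know whether the example of section 3.4 has analogues on $G(2,n)$ for $n\ge5$. For $n-k=2$ we have found all constituents that occur in (2,2) dual pairs, but not all allowed multiplicities. It would also be interesting to extend the obstructions to complete intersections and Pfaffians, and to lift (12) to an identity of sphere partition functions.

## A Construction of the monad on $G(2,4)$

In this appendix we prove Theorem 2. The plan is to write the bundle as a complex in degrees $[-2,1]$ and as a complex in degrees $[-1,2]$, and then to interpolate between the two.

We work with bounded complexes of finitely generated $GL(2)$-equivariant modules over $R=\mathbb C[\psi]$, and identify $Q$-bundles with free modules. We say that a complex *lies in* a range of degrees if its minimal free representative does. Equivalently, its derived fiber at $\psi=0$ has cohomology only in that range. This property is preserved by extensions.

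### A.1 Two presentations

Let $L\subset\mathbb C^2$ be the tautological line on $\mathbb P^1$, and put $L'=\mathbb C^2/L$. Let $\pi$ be the projection of
$$\tilde Z=\{(\psi,L):\operatorname{im}\psi\subset L\}$$
to the space of matrices $\psi$. Direct images under $\pi$ vanish where $\psi$ has rank two.

Following [13, chapter 5], resolve $\tilde Z$ by the Koszul complex $\wedge^iV\otimes L'^{-i}$. The derived fiber of $R\pi_*\mathcal O(e)$ at the origin then consists of $\wedge^iV\otimes H^j(\mathbb P^1,\mathcal O(e-i))$ in degree $j-i$, for $0\le i\le4$. Hence
$$R\pi_*\mathcal O(e)\ \text{ lies in degrees }\le0\text{ if }e\ge-1,\ \text{ and in degrees }\ge-3\text{ if }e\le3. \tag{14}$$
In particular, $R\pi_*L'$ is the Buchsbaum-Rim complex
$$Q^*(-1)\to V^*(-1)\to V\xrightarrow{\ \psi\ }Q$$
in degrees $-3,\dots,0$.

Let $D=[V\to Q]$, in degrees $0,1$; it represents $S$. The complex above gives a triangle $D^*(-1)\to D\to R\pi_*L'[-1]$. Tensoring with $(D\otimes D^*)\oplus R^{20}$ gives a triangle
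$$\mathcal P'\to\mathcal P''\to\mathcal M[-1].$$
Here $\mathcal P'$ lies in $[-2,1]$ and $\mathcal P''$ lies in $[-1,2]$. On $G(2,4)$ both represent
$$(S\otimes S\otimes S^*)\oplus S^{\oplus20}=\operatorname{Sym}^3S(1)\oplus S^{\oplus22}.$$

It suffices to find a triangle
$$\mathcal M_1\to\mathcal M\to\mathcal M_2 \tag{15}$$
of complexes vanishing on $G(2,4)$, with $\mathcal M_1$ in degrees $\le0$ and $\mathcal M_2$ in degrees $\ge-3$. Indeed, let $\mathcal P$ be the fiber of $\mathcal P''\to\mathcal M_2[-1]$. The triangles
$$\mathcal M_2[-2]\to\mathcal P\to\mathcal P'',\qquad \mathcal P'\to\mathcal P\to\mathcal M_1[-1]$$
show that $\mathcal P$ lies in $[-1,1]$. Its minimal free representative is the required monad.

### A.2 Reduction to $\mathbb P^3$

On $\tilde Z$, the complex $D$ has the subcomplex $d=[V\to L]$, with quotient $L'[-1]$. By the projection formula, $\mathcal M$ is a successive extension of the following complexes, the first being the subobject:
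$$R\pi_*\,d[1],\qquad R\pi_*\Big(\big((d\otimes d^*)\oplus\mathcal O^{21}\big)\otimes L'\Big),\qquad R\pi_*(d^*\otimes L'^2)[-1]. \tag{16}$$
By (14), the first lies in degrees $\le0$ and the third in degrees $\ge-3$. By the octahedral axiom, it is enough to find a triangle of the form (15) for the middle term.

Let $T=\operatorname{Sym}V$, the coordinate ring of $\mathbb P^3=G(3,4)$. Since $\tilde Z=\operatorname{Tot}(V^*\otimes L)$, there is an exact functor from graded $T$-modules to equivariant sheaves on $\tilde Z$ that sends $T(s)$ to $L^s$. Let $\Phi$ be this functor followed by $R\pi_*(\,\cdot\otimes L')$. As a complex of vector spaces,
$$\Phi(N)=\bigoplus_jN_j\otimes R\Gamma(\mathbb P^1,\mathcal O(j+1)).$$
From this and (14) we read off three facts:

- $\Phi$ kills modules concentrated in degree $-2$.
- $\Phi$ takes modules living in degrees $\ge0$ to modules.
- $\Phi(T(s))$ lies in degrees $\ge-3$ for $s\ge-2$.

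Let $S'$ be the rank three subbundle on $G(3,4)$, and let $\mathrm{ad}$ be its bundle of traceless endomorphisms. We use the subscript $*$ for cohomology summed over all twists. The middle term of (16) is $\Phi(\mathcal G)$, where $\mathcal G$ is a monad of free $T$-modules with cohomology
$$(S'\otimes S'^*)\oplus\mathcal O^{21}=\mathrm{ad}\oplus\mathcal O^{22}.$$
Since line bundles on $\mathbb P^3$ have no $H^1$ or $H^2$, we have $\mathcal G\cong\tau_{\le1}R\Gamma_*(\mathrm{ad}\oplus\mathcal O^{22})$.

### A.3 The interpolating bundle

The trivial bundle $\Sigma^{(2,2)}V\otimes\mathcal O=\mathcal O^{20}$ has a filtration induced by $S'\subset V$. Its three quotients are listed below, subbundle first. The entries give the twists $s$ for which each cohomology group is nonzero, by Bott's theorem.

| bundle | $H^0$ | $H^1$ | $H^2$ | $H^3$ |
|---|---|---|---|---|
| $\operatorname{Sym}^2S'^*(-2)$ | $s\ge2$ | none | $-2,-1$ | $s\le-4$ |
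| $\mathrm{ad}$ | $s\ge1$ | $-1$ | $-3$ | $s\le-5$ |
| $\operatorname{Sym}^2S'(2)$ | $s\ge0$ | $-3,-2$ | none | $s\le-6$ |

Let $\mathcal W$ be the quotient by the first piece, so that
$$0\to\operatorname{Sym}^2S'^*(-2)\to\mathcal O^{20}\to\mathcal W\to0,\qquad 0\to\mathrm{ad}\to\mathcal W\to\operatorname{Sym}^2S'(2)\to0 .$$
The first sequence shows that $H^0_*(\mathcal O^{20})\to H^0_*(\mathcal W)$ is onto, that $H^1_*(\mathcal W)$ lives in degrees $-2$ and $-1$, and that $H^3(\mathcal W(-1))=0$. The second shows that $H^1(\mathrm{ad}(-1))\to H^1(\mathcal W(-1))$ is an isomorphism. Finally $H^2_*(\mathcal W)=0$, because the first sequence confines it to $s\le-4$ and the second to $s=-3$.

As in Horrocks' construction, kill $H^1_*(\mathcal W)$ by an extension $0\to\mathcal W\to\mathcal B\to\mathcal C\to0$, with $\mathcal C$ a sum of copies of $\mathcal O(1)$ and $\mathcal O(2)$. Then $H^1_*(\mathcal B)=H^2_*(\mathcal B)=0$, so $\mathcal B$ is a sum of line bundles $\mathcal O(s)$ by Horrocks' criterion [11]. All of them have $s\ge-2$, because $H^3(\mathcal B(-1))=0$. Setting
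$$\mathcal G'=\tau_{\le1}R\Gamma_*(\mathcal W)=[H^0_*\mathcal B\to H^0_*\mathcal C],$$
we conclude that $\Phi(\mathcal G')$ lies in degrees $\ge-3$.

The inclusion of $\mathrm{ad}$, the projection from $\mathcal O^{20}$ and the zero map on $\mathcal O^2$ define a map $\mathcal G\to\mathcal G'$. It is surjective on $H^0$. It is injective on $H^1$, with cokernel concentrated in degree $-2$. Its fiber $\mathcal N$ therefore has only two cohomology modules: $H^0$, which lives in degrees $\ge0$, and $H^2$, which is killed by $\Phi$. So $\Phi(\mathcal N)$ is a module, and lies in degrees $\le0$.

The triangle $\Phi(\mathcal N)\to\Phi(\mathcal G)\to\Phi(\mathcal G')$ has the required form, and Theorem 2 follows.
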